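\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\OX}{\mathcal O_X}

\begin{document}
\title{On flat generators in the absence of quasicompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional quasiseparated scheme $X$ with a countable affine cover has enough flat quasicoherent sheaves if and only if it is semiseparated and the affine hull over $X$ of every quasicompact open subset is quasicompact. The second condition can fail for a smooth separated complex fourfold. We also show that the moduli stack of principal bundles on a curve, for any non-commutative connected reductive group, carries a non-zero coherent ideal which receives no non-zero morphism from a flat sheaf.
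\end{abstract}

\maketitle

\section{Introduction}

To derive the tensor product inside the category $\QCoh(X)$ of quasicoherent sheaves on a scheme $X$, one usually resolves by flat sheaves. Flat covers exist on every scheme by a theorem of Enochs and Estrada \cite{EE}, but they are all surjective only when $\QCoh(X)$ has a flat generator. Gillespie \cite{Gil} raised the question of the existence of such a generator on a general scheme, noting that quasicompact semiseparated schemes seemed to be the limit of the available methods. (Here \emph{semiseparated} means that the diagonal is affine.) For those schemes the answer is positive; see \cite{AJL} for the separated case, Murfet's thesis \cite{M} for the general one, and \cite[Appendix A]{EP} for a short proof due to Neeman.

The role of one of the two hypotheses is understood. Sl\'avik and \v S\v tov\'\i\v cek \cite{SS} proved that a quasicompact quasiseparated scheme with a flat generator is semiseparated, and that the exactness of the internal hom into injective objects already suffices for this conclusion. The role of quasicompactness has, to our knowledge, remained open: it was not known whether every semiseparated, or even every separated, scheme has a flat generator. Other parts of the theory do extend. For example, Positselski and \v S\v tov\'\i\v cek \cite{PS} proved a countable version of the Govorov--Lazard theorem which applies to all quasiseparated schemes that are \emph{countably quasicompact}, i.e.\ covered by countably many affine open sets.

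We show that a second obstruction appears for such schemes, and that in finite dimension there are no others. Define the \emph{hull} of a quasicompact open subset $\iota_W\colon W\to X$ to be the relative spectrum
\[ \widehat W=\Spec_X(\iota_{W,*}\OO_W). \]
It is the universal $X$-affine scheme receiving a map from $W$.

\begin{mainthm}[see Theorems~\ref{existence} and~\ref{necessity}]
Let $X$ be a countably quasicompact quasiseparated scheme in which the closure of every affine open subset has finite Krull dimension. The following conditions are equivalent:
\begin{enumerate}
\item every quasicoherent sheaf on $X$ is a quotient of a flat quasicoherent sheaf;
\item the internal hom functor $[-,\mc E]$ of\/ $\QCoh(X)$ is exact whenever $\mc E$ is injective;
\item $X$ is semiseparated, and the hull of every quasicompact open subset of $X$ is quasicompact.
\end{enumerate}
\end{mainthm}

The assumption on dimension holds for all schemes locally of finite type over a field or over $\mathbb Z$, and it is used only for (2)$\Rightarrow$(3). For quasicompact $X$ the condition on hulls is automatic.

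The criterion applies in both directions. It gives flat generators on the toric schemes of arbitrary infinite fans, and on all countably quasicompact separated surfaces locally of finite type over a field. On the other hand, it fails for a smooth separated complex fourfold (Example~\ref{fourfold}). Thus the classical fact that a coherent sheaf on a regular separated Noetherian scheme is a quotient of a vector bundle \cite[Expos\'e II]{SGA6} does not extend to locally Noetherian schemes, even if arbitrary flat sheaves are allowed in place of vector bundles.

The same obstruction occurs on the moduli stack $\Bun_G$ of principal bundles on a projective curve, which is smooth and has affine diagonal. We prove that if the connected reductive group $G$ is not a torus, then every component of $\Bun_G$ carries a coherent ideal $\mc J\ne0$ with $\Hom(\mc F,\mc J)=0$ for all flat quasicoherent $\mc F$. In particular, $\Bun_G$ does not have the resolution property.

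Section~\ref{section-existence} constructs flat generators under condition (3). Section~\ref{section-necessity} proves the converse, using ideals which vanish to rapidly increasing orders at infinity, and contains the counterexamples among schemes. Stacks are treated in Section~\ref{section-stacks}.

\begin{notation}
All sheaves are quasicoherent. The category $\QCoh(X)$ is a Grothendieck category \cite[077P]{Stacks}. Hence (1) is equivalent to the existence of a flat generator, and $-\otimes\mc M$ has a right adjoint, which we write as $[\mc M,-]$.

For a quasicompact open subset $W$ of a quasiseparated scheme $X$, the structure map of the hull is $h_W\colon\widehat W\to X$. It is an isomorphism over $W$, and we regard $W$ as a dense open subset of $\widehat W$. For an affine open $V\subseteq X$ we have $h_W^{-1}(V)=\Spec\OX(V\cap W)$. As $h_W$ is affine, $\widehat W$ is quasicompact if and only if its image lies in a quasicompact open subset of $X$. An inclusion $W\subseteq W'$ extends to an $X$-morphism of hulls.

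We use without comment that on a quasicompact quasiseparated scheme every sheaf is a direct limit of finitely presented ones \cite[\S6.9]{EGA}, and that $\Hom(\mc G,-)$ preserves direct limits if $\mc G$ is finitely presented.
\end{notation}

\section{Construction of flat generators}\label{section-existence}

The proof in \cite[Appendix A]{EP} makes a sheaf flat on one affine open set at a time. Let $X$ be semiseparated, $V\subseteq X$ affine open and $\mc M$ a sheaf on $X$. Choose an epimorphism $\mc P\to\mc M|_V$ with $\mc P$ free, and form the pullback
\[ \mc M^V=\mc M\times_{\iota_{V,*}(\mc M|_V)}\iota_{V,*}\mc P. \]
For an infinite cover this procedure gives an inverse system, whose limit is hard to control. Part (b) of the next lemma will allow us to replace it by a direct system. Part (a) is the argument of \cite{EP}.

\begin{lemma}\label{modification}
Keep the notation above.
\begin{enumerate}
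\item[(a)] The projection $\mc M^V\to\mc M$ is an epimorphism. The sheaf $\mc M^V$ is flat on $V$ and on every open set on which $\mc M$ is flat.
\item[(b)] Let $W\subseteq W'$ be quasicompact open sets such that $h_W(\widehat W)\subseteq W'$ and $\mc M$ is flat on $W'$. Then every morphism $g\colon\mc G\to\mc M|_W$ from a finitely presented sheaf on $W$ lifts to $\mc M^V|_W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mc K$ be the kernel of $\mc P\to\mc M|_V$. Since $\iota_V$ is affine, we have an exact sequence
\[ 0\to\iota_{V,*}\mc K\to\mc M^V\to\mc M\to0, \]
and clearly $\mc M^V|_V=\mc P$. Suppose that $\mc M$ is flat on an affine open set $U$. Then $\mc K(U\cap V)$ is the kernel of a surjection of flat $\OX(U\cap V)$-modules, so it is flat over this ring and hence over $\OX(U)$. Thus $\mc M^V(U)$ is an extension of flat modules.

(b) Writing $\mc M|_{W'}$ as a direct limit of finitely presented sheaves, we may assume that $\mc G$ and $g$ are defined on all of $W'$. By adjunction, it suffices to lift $g|_{V\cap W}$ to $\mc P|_{V\cap W}$. By assumption, the inclusion $V\cap W\subseteq V\cap W'$ factors as
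\[ V\cap W\longrightarrow Y=\Spec\OX(V\cap W)\overset{h}\longrightarrow V\cap W'. \]
On the affine scheme $Y$, the map $h^*g$ goes from a finitely presented module to a flat one, so it factors through a free module of finite rank. It therefore lifts along the surjection $h^*\mc P\to h^*\mc M$. Now restrict the lift to $V\cap W$.
\end{proof}

\begin{thm}\label{existence}
Let $X$ be a countably quasicompact semiseparated scheme in which every quasicompact open subset has quasicompact hull. Then every sheaf on $X$ is a quotient of a flat one.
\end{thm}
\begin{proof}
Let $V_1,V_2,\dots$ be an affine open cover and put $X_n=V_1\cup\dots\cup V_n$, with $X_0=\emptyset$. Let $k(n)$ be the largest $k\le n$ such that the hull of $X_k$ maps into $X_n$, and put $W_n=X_{k(n)}$. The sequence $k(n)$ is non-decreasing, and it is unbounded by the assumption on hulls. So the $W_n$ form an increasing cover of $X$.

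Given a sheaf $\mc M$, put $\mc M_0=\mc M$ and $\mc M_n=(\mc M_{n-1})^{V_n}$, with projections $p_n\colon\mc M_n\to\mc M_{n-1}$. By Lemma~\ref{modification}(a), each $p_n$ is an epimorphism and $\mc M_n$ is flat on $X_n$. Fix $i$ and a section $m\in\mc M(V_i)$. We will find a morphism from a flat sheaf to $\mc M$ whose image contains $m$. The direct sum of these morphisms over all $i$ and $m$ is then the required epimorphism.

Choose $n_0$ with $V_i\subseteq W_{n_0}$. For $n\ge n_0$ we construct finitely presented sheaves $\mc G_n$ on $W_n$ and morphisms
\[ g_n\colon\mc G_n\to\mc M_n|_{W_n},\qquad t_n\colon\mc G_n\to\mc G_{n+1}|_{W_n} \]
such that
\begin{enumerate}
\item[(i)] $p_{n+1}g_{n+1}t_n=g_n$ on $W_n$;
\item[(ii)] for every $j\le k(n)$, the map $t_n(V_j)$ factors through a free module.
\end{enumerate}
To begin, lift $m$ to $\mc M_{n_0}(V_i)$ and choose $g_{n_0}$ so that this lift is in the image of $g_{n_0}(V_i)$.

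Suppose that $g_n$ is given. Lemma~\ref{modification}(b), applied to $W_n\subseteq X_n$, provides a lift $g'\colon\mc G_n\to\mc M_{n+1}|_{W_n}$ of $g_n$. Write $\mc M_{n+1}|_{W_{n+1}}=\varinjlim\mc H_\lambda$ with $\mc H_\lambda$ finitely presented, and factor $g'$ through a map $t\colon\mc G_n\to\mc H_\lambda|_{W_n}$. For $j\le k(n)$ the module $\mc M_{n+1}(V_j)$ is flat, so $g'(V_j)$ factors through a free module $L_j$ of finite rank. After increasing $\lambda$, each of the finitely many maps $L_j\to\mc M_{n+1}(V_j)$ lifts to $\mc H_\lambda(V_j)$. After increasing it again, the composites $\mc G_n(V_j)\to L_j\to\mc H_\lambda(V_j)$ equal $t(V_j)$. We take $\mc G_{n+1}=\mc H_\lambda$, $t_n=t$, and the canonical map for $g_{n+1}$.

The sheaves $\varinjlim_{r\ge n}\mc G_r|_{W_n}$ are compatible with restriction, so they glue to a sheaf $\mc F$ on $X$. By (ii), each $\mc F(V_j)$ is a direct limit of free modules, so $\mc F$ is flat. By (i), the composites $\mc G_r\to\mc M_r|_{W_r}\to\mc M|_{W_r}$ define a morphism $\mc F\to\mc M$, and its image contains $m$.
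\end{proof}

\begin{cor}\label{positive}
Let $X$ be a countably quasicompact scheme. Then $\QCoh(X)$ has a flat generator in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is semiseparated and every affine open subset has quasicompact closure;
\item[(b)] $X$ is separated, locally of finite type over a field, and $\dim X\le2$;
\item[(c)] $X$ is the toric scheme, over a field, of a possibly infinite fan $\Sigma$ in a lattice of finite rank.
\end{enumerate}
\end{cor}
\begin{proof}
Let $W$ be a quasicompact open subset. In each case we show that $h_W(\widehat W)$ lies in a quasicompact subset of $X$. For (a), it lies in the closure of $W$.

For (b), choose a dense affine open $U\subseteq W$ and let $Z$ be the closure of $W\setminus U$ in $X$. It is a finite union of points and irreducible curves. These curves are quasicompact, since the normalization of a separated integral curve is open in its regular projective model. Over $X\setminus Z$ the hulls of $W$ and $U$ agree, and $\widehat U=U$. Hence $h_W(\widehat W)\subseteq U\cup Z$.

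For (c), we may enlarge $W$ and assume that it corresponds to a finite subfan $\Sigma_0$. For $\sigma\in\Sigma$, with affine chart $U_\sigma$, the scheme $h_W^{-1}(U_\sigma)$ is the affine toric variety of the cone $\tau$ spanned by those rays of $\sigma$ which belong to $\Sigma_0$. It maps into the chart of the smallest cone of $\Sigma$ containing $\tau$. There are only finitely many possibilities for $\tau$.
\end{proof}

\section{Necessity of the condition on hulls}\label{section-necessity}

If $\mc F$ is flat, $V$ is affine and $V'\subseteq V$ is a quasicompact open subset, then
\[ \mc F(V')=\mc F(V)\otimes_{\OO(V)}\OO(V') \tag{$*$} \]
by \cite[Lemma 2.1]{SS}. As observed there, this restricts the image of a morphism from $\mc F$ to an ideal. We first show that the same restriction can be extracted from the exactness of the internal hom.

\begin{lemma}\label{image}
Let $X$ be a semiseparated scheme such that $[-,\mc E]$ is exact for every injective $\mc E\in\QCoh(X)$. Let $W$ be a quasicompact open subset and $\mc J\subseteq\OX$ an ideal. Then there is an epimorphism $\varphi\colon\mc G\to\mc J$ such that
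\[ \varphi\bigl(\mc G(V\cap W)\bigr)\subseteq\mc J(V)\cdot\OX(V\cap W) \]
for every affine open $V\subseteq X$.
\end{lemma}
\begin{proof}
Choose a finite affine open cover $W=\bigcup U_i$ and consider the \v Cech sequence $0\to\mc A\to\mc B\to\mc C$, where
\[ \mc A=\iota_{W,*}\OO_W,\qquad \mc B=\bigoplus_i\iota_{U_i,*}\OO_{U_i},\qquad \mc C=\bigoplus_{i,j}\iota_{U_i\cap U_j,*}\OO_{U_i\cap U_j}. \]
Put $\mc D=\mc B/\mc A\subseteq\mc C$, and embed $\mc J\otimes\mc D$ into an injective sheaf $\mc E$. The embedding is adjoint to a map $\mc J\to[\mc D,\mc E]$. Let $\varphi\colon\mc G\to\mc J$ be the pullback along this map of the epimorphism $[\mc C,\mc E]\to[\mc D,\mc E]$. By construction, the composite $\mc G\otimes\mc D\to\mc J\otimes\mc D\to\mc E$ factors through $\mc G\otimes\mc C$. Hence the kernel of $\mc G\otimes\mc D\to\mc G\otimes\mc C$ maps to zero in $\mc J\otimes\mc D$.

A section $s\in\mc G(V\cap W)$ gives an element of $\bigoplus_i\mc G(V\cap U_i)=(\mc G\otimes\mc B)(V)$ which vanishes in $(\mc G\otimes\mc C)(V)$. Its image in $(\mc J\otimes\mc B)(V)$ therefore vanishes in $(\mc J\otimes\mc D)(V)$, so it comes from $\mc J(V)\otimes\mc A(V)$. Applying the multiplication $\mc J\otimes\mc B\to\mc B$ gives $\varphi(s)\in\mc J(V)\mc A(V)$.
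\end{proof}

The next lemma bounds the image from the other side. What matters is that the exponent depends neither on the open set nor on the function.

\begin{lemma}\label{denominators}
Let $W$ be a quasicompact quasiseparated scheme, $U\subseteq W$ an affine open subset and $\mc I\subseteq\OO_W$ an ideal of finite type with zero set $W\setminus U$. For every epimorphism $\varphi\colon\mc G\to\OO_W$ there is an integer $a\ge1$ such that $f^a\in\varphi(\mc G(W_1))$ for all open $W_1\subseteq W$ and all $f\in\mc I(W_1)$.
\end{lemma}
\begin{proof}
We may assume that $U\ne\emptyset$. Choose $s\in\mc G(U)$ with $\varphi(s)=1$. Choose a finite affine open cover of $W$ and finitely many generators of $\mc I$ on each of its members. List all these generators as $g_1,\dots,g_r$, and let $T_l$ be the member of the cover on which $g_l$ is defined.

For large $b$, the section $g_l^bs$ over $T_l\cap U$ extends to some $s_l\in\mc G(T_l)$. The sections $\varphi(s_l)-g_l^b$ and $g_{l'}^bs_l-g_l^bs_{l'}$ vanish where $g_l$ is invertible, so they are killed by a power of $g_l$. Replacing $b$ by $b+e$ and each $s_l$ by $g_l^es_l$ for large $e$, we may thus assume that
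\[ \varphi(s_l)=g_l^b\ \text{ on }T_l,\qquad g_{l'}^bs_l=g_l^bs_{l'}\ \text{ on }T_l\cap T_{l'}. \]
Put $c=rb$. Locally on $W_1$ we can write $f^c=\sum u_lg_l^b$ and form $\sigma=\sum u_ls_l$, so that $\varphi(\sigma)=f^c$. If $\sigma'=\sum u'_{l'}s_{l'}$ comes from another such expression, then on the common domain
\[ f^c\sigma=\sum_{l,l'}u_lu'_{l'}g_{l'}^bs_l=\sum_{l,l'}u_lu'_{l'}g_l^bs_{l'}=f^c\sigma'. \]
So the sections $f^c\sigma$ glue to a section over $W_1$ with image $f^{2c}$.
\end{proof}

By a \emph{$W$-arc} we mean a morphism $\gamma\colon\Spec R\to X$, with $R$ a valuation ring, which factors through $h_W$ and sends the generic point into $W$. A $W$-arc is also a $W'$-arc for every quasicompact open $W'\supseteq W$.

\begin{prop}\label{arcs}
Let $X$ be a countably quasicompact semiseparated scheme such that $[-,\mc E]$ is exact for every injective $\mc E$. For every quasicompact open $W$ there is a quasicompact open $W^+\supseteq W$ such that every $W$-arc whose image is not contained in $W$ meets $W^+\setminus W$.
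\end{prop}
\begin{proof}
Write $X$ as the union of quasicompact open sets $W\subseteq X_1\subseteq X_2\subseteq\cdots$. If the assertion fails, there are $W$-arcs $\gamma_n\colon\Spec R_n\to X$ with
\[ \gamma_n^{-1}(X_n)=\gamma_n^{-1}(W)\ne\Spec R_n. \]
Let $V_n$ be an affine open set containing the image of the closed point, and hence the whole image of $\gamma_n$. The factorization through $h_W$ extends $\OX(V_n)\to R_n$ to a homomorphism $\theta_n\colon\OX(V_n\cap W)\to R_n$.

Fix a finite affine open cover $W=\bigcup U_i$ and ideals of finite type $\mc I_i\subseteq\OO_W$ with zero sets $W\setminus U_i$. Cover $V_n\cap W$ by finitely many distinguished open subsets $D(f)$ of $V_n$, each contained in some $U_i$. Replacing $f$ by a power, we may assume that its restriction to $V_n\cap W$ is a section of $\mc I_i$. The open subsets of $\Spec R_n$ are totally ordered, so one of these functions, say $f_n$, satisfies $\gamma_n^{-1}(W)=\gamma_n^{-1}(D(f_n))$. Then $t_n=\theta_n(f_n)$ is a non-zero non-unit of $R_n$, and its zero set is mapped into $X\setminus X_n$. Put
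\[ \mc J_n=\ker\bigl(\OX\to\gamma_{n,*}(R_n/t_n^{n+1}R_n)^\sim\bigr),\qquad \mc J=\bigcap_{n\ge1}\mc J_n. \]
Each $\mc J_n$ is quasicoherent and is the unit ideal on $X_n$. The intersection is therefore locally finite, $\mc J$ is quasicoherent, and $\mc J|_W=\OO_W$.

Take $\varphi\colon\mc G\to\mc J$ as in Lemma~\ref{image}. Apply Lemma~\ref{denominators} to $\varphi|_W$ and each of the ideals $\mc I_i$, and let $a$ be the largest of the resulting exponents. For every $n$ we obtain
\[ f_n^a\in\varphi\bigl(\mc G(V_n\cap W)\bigr)\subseteq\mc J(V_n)\cdot\OX(V_n\cap W). \]
Applying $\theta_n$ gives $t_n^a\in t_n^{n+1}R_n$, which is impossible for $n=a$.
\end{proof}

\begin{thm}\label{necessity}
Let $X$ be a countably quasicompact quasiseparated scheme in which the closure of every affine open subset has finite dimension. If $[-,\mc E]$ is exact for every injective $\mc E\in\QCoh(X)$, then $X$ is semiseparated and every quasicompact open subset has quasicompact hull.
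\end{thm}
\begin{proof}
Let $W$ be a quasicompact open subset and write $\iota=\iota_W$. If $\mc E$ is injective on $W$, then $\iota_*\mc E$ is injective on $X$, and $[\mc M,\iota_*\mc E]\cong\iota_*[\mc M|_W,\mc E]$ by adjunction. Given a monomorphism $\mc A\to\mc B$ on $W$, apply the hypothesis to $\iota_*\mc A\to\iota_*\mc B$ and restrict to $W$. It follows that $[\mc B,\mc E]\to[\mc A,\mc E]$ is an epimorphism. By \cite[Main Theorem]{SS}, a quasicompact quasiseparated scheme on which the internal hom into every injective is exact is semiseparated. So $W$ is semiseparated. Since any two affine open sets lie in such a $W$, the same holds for $X$.

Let $d$ be the dimension of the closure of $W$, which we may assume non-empty. Using Proposition~\ref{arcs}, put $W_0=W$ and $W_{k+1}=W_k^+$. We claim that $h_W(\widehat W)\subseteq W_d$.

Suppose that $y\in\widehat W$ maps outside $W_d$. The open immersion $W\to\widehat W$ is quasicompact and dense, so $y$ is a specialization of a point of $W$. Realizing this specialization by a valuation ring, we get a $W$-arc $\gamma$ which sends the closed point to $h_W(y)$. For each $k<d$ it is a $W_k$-arc whose image is not contained in $W_k$. Hence its image meets each of the $d+2$ disjoint sets
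\[ W_0,\quad W_1\setminus W_0,\quad\dots,\quad W_d\setminus W_{d-1},\quad X\setminus W_d. \]
But the image is totally ordered by specialization and lies in the closure of $W$. This contradicts the definition of $d$.
\end{proof}

The implication (1)$\Rightarrow$(2) holds in any closed symmetric monoidal abelian category \cite[Lemma 3.1]{SS}, so the Main Theorem is proved.

If $X$ is normal and locally Noetherian and $X\setminus W$ has codimension at least two, then $\widehat W=X$. To violate (3), it is thus enough to add infinitely many pieces of codimension two to a smooth variety.

\begin{exmpl}\label{surface}
Let $S$ be the blow-up of the complex projective plane in nine very general points. It contains infinitely many $(-1)$-curves \cite[Chapter V, Exercise 4.15]{H}. Disjoint ones have independent classes, so by Ramsey's theorem there are infinitely many, $E_1,E_2,\dots$, any two of which meet. Let $\pi_i\colon S\to S_i$ contract $E_i$ to a point $p_i$, and let $X$ be obtained by gluing each $S_i$ to $S$ along $S\setminus E_i$.

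The smooth surface $X$ is semiseparated. Indeed, $S\cap S_i$ is the complement of a Cartier divisor in $S$. For $i\ne j$, the set $S_i\cap S_j$ is the complement in $S_i$ of the Cartier divisor $\pi_i(E_j)$, since this divisor contains $p_i$. In both cases an affine open subset of the first chart meets the second chart in an affine set, and the second chart is separated.

As $X\setminus S=\{p_1,p_2,\dots\}$, the hull of $S$ is $X$, which is not quasicompact. So $\QCoh(X)$ has no flat generator.
\end{exmpl}

This surface is not separated, in accordance with Corollary~\ref{positive}(b). As in the theory of Cox rings, the different contractions can be separated by passing to torsors.

\begin{exmpl}\label{fourfold}
Keep the surface $S$, and let $L_1=\omega_S^{-1}$ and $L_2$ be an ample line bundle. There are only finitely many $(-1)$-curves of a given degree, so we may choose $(-1)$-curves $E_1,E_2,\dots$ for which the numbers $d_i=L_2\cdot E_i$ are distinct. The line bundles $L_1(E_i)$ and $L_2(d_iE_i)$ have degree zero on $E_i$ and descend to the contraction $S_i$. Let $W\to S$ be the $\mathbb G_m^2$-torsor defined by $L_1$ and $L_2$, and $W_i\to S_i$ the one defined by the two descended bundles. These torsors are canonically isomorphic over $S\setminus E_i$. Gluing each $W_i$ to $W$ along this open set gives a smooth integral fourfold $X$.

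To prove that $X$ is separated, it suffices to show that a valuation $v$ of its function field, trivial on $\mathbb C$, has at most one centre. Let $s$ be the centre of $v$ on $S$. Trivialize $L_1$ and $L_2$ near $s$, let $z_1,z_2$ be the resulting fibre coordinates on $W$, and let $\varepsilon_i$ be a local equation of $E_i$ at $s$. If $v$ has a centre on $W$, then $v(z_1)=v(z_2)=0$. If it has a centre on $W_i$, then
\[ v(z_1)=-v(\varepsilon_i),\qquad v(z_2)=-d_i\,v(\varepsilon_i). \]
Suppose that $v$ has centres on both $W_i$ and $W_j$, where $i\ne j$. Since $d_i\ne d_j$, we get $v(\varepsilon_i)=v(\varepsilon_j)=0$, i.e.\ $s\notin E_i\cup E_j$. Both centres then lie in the separated scheme $W$, so they coincide. Likewise, centres on $W$ and $W_i$ force $s\notin E_i$, and again they coincide.

The complement of $W$ is the disjoint union of the fibres of $W_i$ over the points $p_i$, each of codimension two. So $\widehat W=X$ is not quasicompact, and the smooth separated scheme $X$ has no flat generator.
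\end{exmpl}

\begin{remark}
We do not know whether the condition on hulls can fail for a separated threefold locally of finite type over a field. Nor do we know whether the countability and dimension hypotheses in the Main Theorem can be dropped.
\end{remark}

\section{Flat sheaves on the moduli stack of bundles}\label{section-stacks}

When the complement of a quasicompact open set has codimension at least two, a stronger conclusion holds, and the argument works for algebraic stacks. In particular, it applies to both examples above.

\begin{thm}\label{no-maps}
Let $\mc X$ be a connected normal quasiseparated algebraic stack, locally of finite type over a field $k$. Suppose that $\mc X$ is not quasicompact, but has a quasicompact open substack $\mc W$ whose complement has codimension at least two. Then there is a coherent ideal $\mc J\subseteq\OO_{\mc X}$ with $\mc J|_{\mc W}=\OO_{\mc W}$ such that $\Hom(\mc F,\mc J)=0$ for every flat quasicoherent sheaf $\mc F$.
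\end{thm}
\begin{proof}
First we note that $\QCoh(\mc W)$ has a countable generating set of coherent sheaves. Indeed, $\mc W$ descends to a stack $\mc W_0$ of finite presentation over a countable subfield of $k$. There are only countably many coherent sheaves on $\mc W_0$ up to isomorphism, and they generate $\QCoh(\mc W_0)$ by \cite[Proposition 15.4]{LMB}. Their pullbacks along the affine morphism $\mc W\to\mc W_0$ generate $\QCoh(\mc W)$. For each of these generators $\mc N$, the space $\Hom(\mc N,\OO_{\mc W})$ has at most countable dimension over $k$, as one sees on a smooth affine cover. We can thus choose generators $\mc N_m$, with repetitions, and finite-dimensional subspaces
\[ H_m\subseteq\Hom(\mc N_m,\OO_{\mc W})\qquad(m\ge1) \]
such that every morphism from one of the generators to $\OO_{\mc W}$ belongs to some $H_m$.

Choose a strictly increasing sequence of quasicompact open substacks $\mc W=\mc X_0\subsetneq\mc X_1\subsetneq\cdots$. For each $n\ge1$ choose a smooth morphism $V_n\to\mc X_n$ from an integral affine scheme, and a maximal ideal $\mathfrak m_n\subseteq\OO(V_n)$ whose image $x_n$ lies outside $\mc X_{n-1}$. A quasicompact open substack is Noetherian, so its intersections with the $\mc X_n$ stabilize, and it contains only finitely many of the points $x_n$.

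Let $V_n^\circ\subseteq V_n$ be the preimage of $\mc W$. By normality, $\OO(V_n^\circ)=\OO(V_n)$. Thus each $\psi\in H_m$ induces a map
\[ \psi_n\colon\Gamma(V_n^\circ,\mc N_m)\to\OO(V_n). \]
If $\psi\ne0$, then $\psi$ is surjective on a dense open substack. Since $V_n^\circ$ is quasiaffine, the pullback of $\mc N_m$ is generated by global sections, and so $\psi_n\ne0$. By Krull's intersection theorem, the decreasing subspaces
\[ \{\psi\in H_m : \operatorname{im}\psi_n\subseteq\mathfrak m_n^e\}\qquad(e\ge1) \]
have zero intersection. As $H_m$ is finite-dimensional, they vanish for large $e$. Choose $e_n$ so that they vanish for $e=e_n$ and all $m\le n$.

Let $\mc J_n$ be the ideal of the scheme-theoretic image of $\Spec(\OO(V_n)/\mathfrak m_n^{e_n})\to\mc X$. Its zero set is the closure of $x_n$. These closures form a locally finite family disjoint from $\mc W$, so $\mc J=\bigcap_n\mc J_n$ is coherent and $\mc J|_{\mc W}=\OO_{\mc W}$.

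Let $\varphi\colon\mc F\to\mc J$ be a morphism with $\mc F$ flat, and let $\alpha$ be a morphism from one of our generators to $\mc F|_{\mc W}$. Then $\psi=\varphi\alpha$ belongs to some $H_m$. By $(*)$ we have $\mc F(V_m^\circ)=\mc F(V_m)$, whence
\[ \operatorname{im}\psi_m\subseteq\varphi\bigl(\mc F(V_m)\bigr)\subseteq\mc J(V_m)\subseteq\mathfrak m_m^{e_m}. \]
By the choice of $e_m$, this forces $\psi=0$. As $\alpha$ was arbitrary, $\varphi$ vanishes on $\mc W$. Its image is an ideal on an integral stack, so $\varphi=0$.
\end{proof}

\begin{cor}\label{bun}
Let $C$ be a smooth connected projective curve over an algebraically closed field, and let $G$ be a connected reductive group which is not a torus. Every connected component of $\Bun_G(C)$ carries a non-zero coherent ideal which receives no non-zero morphism from a flat quasicoherent sheaf.
\end{cor}
\begin{proof}
Let $g$ be the genus of $C$ and $2\rho$ the sum of the positive roots. The stack $\Bun_G$ is smooth of dimension $(g-1)\dim G$, has affine diagonal, and its components are indexed by $\pi_1(G)$. We use the following properties of its Harder--Narasimhan stratification \cite{Beh,Sch}. The stratification is locally finite, and the strata are quasicompact. They are indexed by dominant rational coweights $\lambda$ with bounded denominators, whose central part is constant on each component. The stratum of $\lambda$ is the image of a finite surjective morphism from an open substack of $\Bun_P$, parametrizing $P$-bundles of slope $\lambda$, where $P$ is the parabolic subgroup defined by $\lambda$.

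By the Riemann--Roch theorem, this stratum has dimension $(g-1)\dim P-\langle2\rho,\lambda\rangle$, so its codimension is at least $\langle2\rho,\lambda\rangle-\dim G$. A component therefore has only finitely many strata of codimension at most one. Any quasicompact open substack of the component which contains them has complement of codimension at least two.

Since $G$ is not a torus, every class in $\pi_1(G)$ contains infinitely many dominant coweights. A bundle induced from a bundle of dominant degree $\lambda$ for the maximal torus lies in the stratum of $\lambda$. Thus each component has infinitely many non-empty strata and is not quasicompact. Now apply Theorem~\ref{no-maps}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{no-maps} uses flatness only through the bijectivity of the maps $\mc F(V_n)\to\mc F(V_n^\circ)$, and this property passes to kernels. Hence $\mc J$ is not isomorphic to a cohomology sheaf of any complex of flat quasicoherent sheaves, even an unbounded one.
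\end{remark}

\end{document}
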